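\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Doob randomness with and without Schnorr randomness]{Doob randomness with and without\\ Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample point is Doob random if every nonnegative computable martingale converges on it. We prove the conjecture of Kjos-Hanssen, Nguyen and Rute that a point can be Doob random and Schnorr random without being eventually computably uniformly random. Such points, whether bit arrays or Brownian paths, occur in exactly the high Turing degrees. We also show that an array is Doob random if and only if its bits below a single dominant function are computably random uniformly relative to that function and the remaining bits. Finally, we characterize the Doob random Brownian paths without the hypothesis of Schnorr randomness used in earlier work.
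\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Doob's martingale convergence theorem says that the fortune of a gambler who plays a fair game, and who may not borrow, almost surely settles down to a limit. This paper is about the individual outcomes at which this happens for every computable gambler.

When the game is a sequence of coin tosses, these outcomes are the computably random sequences. The answer changes when infinitely much information arrives in each unit of time. Picture a gambler who in round $n$ is shown a whole row $\omega_n$ of an infinite array of bits, or the whole stretch of a Brownian path between times $n$ and $n+1$. Kjos-Hanssen, Nguyen and Rute \cite{KNR} call an outcome of such a game \emph{Doob random} if all nonnegative computable martingales converge on it. A computable gambler can in effect bet on only a finite part of each row, so a defect far out in a row may be useless to her. Accordingly, Doob randomness is weaker than computable randomness. It already follows from \emph{eventual computable uniform (e.c.u.) randomness}, which asks that the rows from some point on be computably random uniformly relative to the earlier ones.

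In \cite{KNR}, Doob randomness is separated from e.c.u.\ randomness by an array whose rows all end in zeros. That array is far from being Schnorr random, and the authors conjectured that the separation persists among Schnorr random arrays \cite[Conjecture~5.16]{KNR}. They proved a version in which all gamblers must obey one fixed computable bound on the number of bets in each row \cite[Theorem~5.20]{KNR}. They also left open the corresponding question for Brownian motion. We know of no later progress on either.

We prove the conjecture and determine the Turing degrees of its witnesses. Every high degree contains a Doob random, Schnorr random array in which \emph{no row} is computably random. In all other degrees, Doob randomness and e.c.u.\ randomness coincide (Theorem~\ref{thm:main}). The same degrees answer the question for Brownian motion (Theorem~\ref{thm:mainpaths}). These results build on the work of Wang \cite{Wang}, who separated Schnorr randomness from computable randomness, and of Nies, Stephan and Terwijn \cite{NST}, who showed that this separation occurs in exactly the high degrees.

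Section~\ref{sec:background} collects the definitions and the known results that we use.

Section~\ref{sec:arrays} treats arrays. The characterization of Doob randomness in \cite{KNR} has one condition for each computable function $f$, concerning the bits below the graph of $f$. We show that these conditions amount to one condition on a single dominant function (Theorem~\ref{thm:boundary}). We then prove the conjecture. We also find exactly which arrays can be made both Doob random and Schnorr random by changing finitely many bits in each row (Theorem~\ref{thm:rows}).

Section~\ref{sec:paths} treats Brownian motion. The characterizations of Doob random paths in \cite{KNR} all assume that the path is Schnorr random, although Doob random paths need not be. We give two characterizations that hold for every continuous path. One uses martingales that tend to infinity, or martingales sampled at any computable increasing unbounded sequence of times (Theorem~\ref{thm:martingales}). The other uses bets on the binary digits of the path (Theorem~\ref{thm:digits}). As a consequence, there are polygonal Doob random paths. We also show that two other equivalences in \cite{KNR} fail without Schnorr randomness, namely the passage to dense sets of times and the passage from paths to arrays.

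\section{Background}\label{sec:background}

We assume basic computability theory and computable analysis; see \cite{DH}, \cite{HR} and \cite[Section~2]{KNR}. Computable functions are total unless we say otherwise, and convergence means convergence to a finite limit.

Let $\Gc$ be the set of functions $\N\to\{1,2,\dots\}$. A function $g$ is \emph{dominant} if for each computable $f$ we have $g(n)\ge f(n)$ for almost all $n$. By Martin's theorem \cite{Martin}, a set is high if and only if it computes a dominant function.

A \emph{string martingale} is a function $d:2^*\to[0,\infty)$ with $2d(\sigma)=d(\sigma0)+d(\sigma1)$. It \emph{succeeds} on $\alpha\in2^\N$ if $\sup_m d(\alpha\res m)=\infty$. The sequence $\alpha$ is \emph{computably random} if no computable string martingale succeeds on it.

\begin{df}[{\cite{Miy11,MR}} for oracles in $2^\N$]
Let $\gamma$ range over $2^\N$ or over $\Gc\times2^\N$. A \emph{uniform martingale} is a family $(d^\gamma)$ of string martingales such that $(\gamma,\sigma)\mapsto d^\gamma(\sigma)$ is total computable. We say that $\alpha$ is \emph{computably random uniformly relative to} $\gamma$ if there is no uniform martingale for which $d^\gamma$ succeeds on $\alpha$.
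\end{df}

Call a uniform martingale \emph{normal} if it starts at $1$, its values are positive rationals that are computed exactly, and $d^\gamma(\tau)\ge d^\gamma(\sigma)-2$ whenever $\sigma\preceq\tau$. Normal ones suffice in the definition. Indeed, Schnorr's rational approximation \cite[Section~7.1]{DH} is uniform in $\gamma$. So is the savings trick, in which all but one unit of the working capital is set aside whenever that capital reaches $2$.

We use two characterizations of Schnorr randomness. A \emph{Schnorr integral test} is a lower semicomputable function $t:2^\N\to[0,\infty]$ whose integral is a computable real.

\begin{pro}[Schnorr \cite{Schnorr}; Miyabe \cite{Miy13}, see also \cite{MR}]\label{pro:schnorr}
For $\alpha\in2^\N$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is not Schnorr random.
\item There are a computable string martingale $d$ and a computable nondecreasing unbounded $h:\N\to\N$ with $d(\alpha\res m)\ge h(m)$ for infinitely many $m$.
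\item $t(\alpha)=\infty$ for some Schnorr integral test $t$.
\end{enumerate}
\end{pro}

An \emph{array} is an element $\omega$ of $2^{\N\times\N}$, which carries the fair coin measure $\P$. Its rows are $\omega_n=(\omega_{n,j})_{j\in\N}$, and we write $\omega_{<n}=(\omega_0,\dots,\omega_{n-1})$ and $\omega_{\ge n}=(\omega_n,\omega_{n+1},\dots)$. Notions defined for sequences apply to arrays through the Cantor pairing function, which is increasing in $j$ and satisfies $\langle n,j\rangle\ge j$. Put
\[
\E_n\varphi(\omega)=\int\varphi(\omega_{<n}\cat\xi)\,d\P(\xi).
\]
A \emph{computable martingale} on arrays is a uniformly computable sequence $(M_n)$ of real functions with $\E_nM_{n+1}=M_n$. A \emph{truth table} is a rational-valued function of finitely many bits, presented by a finite code.

\begin{df}[\cite{KNR}]
An array $\omega$ is \emph{Doob random} if $M_n(\omega)$ converges for every nonnegative computable martingale $(M_n)$. It is \emph{e.c.u.\ random} if, for some $n$, $\omega_{\ge n}$ is computably random uniformly relative to $\omega_{<n}$.
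\end{df}

For $g\in\Gc$, let $B_g=\{(n,j):j<g(n)\}$ be the set of positions below $g$, and let $A_g$ be its complement.\footnote{This is how the notation is used in the proofs of \cite{KNR}. The two displayed formulas in their Definition~5.6 are interchanged.} We regard $\omega_{B_g}$ as the sequence obtained by concatenating the \emph{blocks} $\omega_n\res g(n)$, and $\omega_{A_g}$ as the array $(\omega_{n,g(n)+j})_{n,j}$.

\begin{pro}[{\cite[Theorems~4.8, 5.8, 5.13 and Corollary~5.12]{KNR}}]\label{pro:KNR}
Let $\omega$ be an array.
\begin{enumerate}
\item $\omega$ is not Doob random if and only if $M_n(\omega)\to\infty$ for some nonnegative martingale $(M_n)$ that is a computable sequence of truth tables.
\item $\omega$ is Doob random if and only if, for every computable $f\in\Gc$, $\omega_{B_f}$ is computably random uniformly relative to $\omega_{A_f}$.
\item If $\omega$ is computably random uniformly relative to $\gamma\in2^\N$, and $f\in\Gc$ is computable, then $\omega_{B_f}$ is computably random uniformly relative to $\omega_{A_f}\oplus\gamma$.
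\item If $\omega$ is e.c.u.\ random, then it is Doob random.
\end{enumerate}
\end{pro}

\section{Doob random bit arrays}\label{sec:arrays}

\subsection{Doob randomness via a single boundary}

In this subsection we replace the family of functions $f$ in Proposition~\ref{pro:KNR}(2) by one function, which may even be disclosed to the gambler.

\begin{thm}\label{thm:boundary}
For an array $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ is Doob random.
\item For some dominant $g\in\Gc$, the sequence $\omega_{B_g}$ is computably random uniformly relative to $(g,\omega_{A_g})$.
\end{enumerate}
\end{thm}

For the proof we need a uniform version of the averaging argument in \cite[Theorem~5.8]{KNR}.

\begin{lem}\label{lem:average}
Let $d$ be a normal uniform martingale with oracles in $\Gc\times2^{\N\times\N}$. There are positive martingales $(K^g_n)_{n}$ on arrays, one for each $g\in\Gc$, such that:
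\begin{enumerate}
\item $K^g_n$ is a truth table whose code is computed from $n$ with oracle $g$.
\item If $d^{g,\omega_{A_g}}$ succeeds on $\omega_{B_g}$, then $K_n^g(\omega)\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_n(\xi)$ be the value of $d^{g,\xi_{A_g}}$ on the first $n$ blocks of $\xi_{B_g}$. By compactness of the space of arrays, $J_n$ is a truth table that can be found from $n$ and $g$. The same is then true of $K^g_n=\E_nJ_n$.

Averaging $J_{n+1}$ over the block $\xi_n\res g(n)$, with all other bits fixed, gives $J_n$. The bits of this block are among those averaged by $\E_n$. Hence
\[
\E_nK^g_{n+1}=\E_nJ_{n+1}=\E_nJ_n=K^g_n.
\]

Under the hypothesis of (2), normality gives $J_m(\omega)\to\infty$. Fix $m$, and let $n\ge m$ be so large that $J_m$ depends only on the first $n$ rows. Since $J_n\ge J_m-2$ everywhere, we have $K^g_n\ge\E_nJ_m-2=J_m-2$. This proves (2).
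\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
(2) $\Rightarrow$ (1): Suppose $M_n(\omega)\to\infty$, with $M$ as in Proposition~\ref{pro:KNR}(1). We may assume $M_n\ge1$. There is a computable $f$ such that $M_{n+1}$ reads only the first $f(n)$ bits of row $n$.

Define a uniform martingale with oracle $(g,\eta)$ as follows. After reading $n$ blocks, it uses $\eta$ to complete them to $n$ rows. If $g(n)\ge f(n)$, then $M_{n+1}/M_n$ is now a function of the next block with mean $1$, and the martingale bets so as to multiply its capital by this ratio. Otherwise it does not bet on the block. If $g$ is dominant and $\eta=\omega_{A_g}$, the first case occurs for almost all $n$, so the martingale succeeds on $\omega_{B_g}$.

(1) $\Rightarrow$ (2): List the computable functions as $f_0,f_1,\dots$. List also the normal uniform martingales, and let $(K^g_{i,n})_n$ be given by Lemma~\ref{lem:average} for the $i$th one. Neither list needs to be effective. We construct computable functions $g_0\le g_1\le\cdots$ in $\Gc$ and positive rationals $\varepsilon_i$ such that
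\begin{equation}\label{eq:invariant}
\sup_n\sum_{i<e}\varepsilon_iK^{g_e}_{i,n}(\omega)<1\qquad\text{for all }e.
\end{equation}

Start with $g_0=1$. At stage $e$, the martingale $(K^{g_e}_{e,n})_n$ is computable and therefore bounded on $\omega$. So we can choose $\varepsilon_e$ and rationals $a<b<1$ such that, with $L^g_n=\sum_{i\le e}\varepsilon_iK^g_{i,n}$, we have $\sup_nL^{g_e}_n(\omega)<a$. Let $h_m$ agree with $g_e$ below $m$ and with $\max(g_e,f_e)$ from $m$ on. We claim that
\begin{equation}\label{eq:claim}
\sup_nL_n^{h_m}(\omega)\le b\quad\text{for some }m\ge e.
\end{equation}

Suppose not. From $k$ we can compute a number $u(k)\ge e$ exceeding every argument of $g_e$ that is queried in computing $L^{g_e}_0,\dots,L^{g_e}_k$. Then $L_n^{h_{u(k)}}=L^{g_e}_n$ for all $n\le k$. Define a martingale $N$ in phases, with $N_0=1$ and the first phase starting at time $0$. During a phase that starts at time $k$, put $h=h_{u(k)}$ and
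\[
N_{n+1}=N_n\,L^h_{n+1}/L^h_n.
\]
The phase ends, and the next one starts, at the first $n>k$ with $L^h_n>b$, if there is one. The phase governing the step from $n$ to $n+1$ is decided by truth tables on the first $n$ rows. Thus $N$ is a positive computable martingale.

Consider a phase on $\omega$ that starts at $k$. We have $L^h_n(\omega)<a$ for $n\le k$, while $\sup_nL^h_n(\omega)>b$ by assumption. So the phase ends, and it multiplies the capital by more than $b/a$. Hence $N$ is unbounded on $\omega$. This contradicts (1) and proves \eqref{eq:claim}.

Let $g_{e+1}=h_m$ for an $m$ as in \eqref{eq:claim}. This maintains \eqref{eq:invariant}. Since $g_{e+1}$ agrees with $g_e$ below $e$, the functions $g_e$ increase pointwise to some $g\in\Gc$. It is dominant because $g\ge g_{e+1}$ for each $e$. For fixed $i$ and $n$, we have $K^g_{i,n}=K^{g_e}_{i,n}$ for all large $e$, so $K^g_{i,n}(\omega)<1/\varepsilon_i$. Now (2) follows from Lemma~\ref{lem:average}(2).
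\end{proof}

\subsection{Doob, Schnorr, and e.c.u.\ randomness}

We now prove the conjecture. The plan is to overwrite a random array with a sparse chain of messages in each row. Each message tells how to recognize the position of the next, so a gambler who stays in one row can profit forever. The messages are too sparse to violate Schnorr randomness, and they begin too far out in their rows to violate Doob randomness. The device of planting zeros at positions announced by running times comes from \cite{NST}.

The first lemma is a standard diagonalization, based on the fact that a high set can list the computable functions \cite{Jockusch}. Let $(\varphi_e)$ be a standard enumeration of the partial computable functions, with $\varphi_0$ total.

\begin{lem}\label{lem:high}
If $X$ is high and computes $\gamma\in2^\N$, then $X$ computes an array that is computably random uniformly relative to $\gamma$.
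\end{lem}

\begin{proof}
Number the truth tables on $2^\N$ that take values in $(-1,1)$. Any function $F:2^*\to\N$ defines string martingales $d_F^\beta$ with initial capital $1$: let $d^\beta_F(\sigma0)/d^\beta_F(\sigma)-1$ be the value at $\beta$ of table number $F(\sigma)$. By compactness, every normal uniform martingale is $d_F$ for a computable $F$.

Let $D\le_TX$ be dominant, and identify strings with numbers. Put $F_{e,c}(\sigma)=\varphi_e(\sigma)$ if this computation halts within $D(\sigma)+c$ steps, and $F_{e,c}(\sigma)=0$ otherwise. Every computable $F$ is some $F_{e,c}$. Since $d_F^\gamma(\sigma)\le2^{|\sigma|}$, the string martingale $L=\sum_{e,c}2^{-e-c}d^\gamma_{F_{e,c}}$ is $X$-computable. Given $\sigma$, the oracle $X$ can find a bit $i$ with $L(\sigma i)<L(\sigma)+2^{-|\sigma|}$. Iterating gives a sequence on which $L$ is bounded, and we read this sequence as an array.
\end{proof}

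\begin{pro}\label{pro:high}
Every high degree contains a Doob random, Schnorr random array none of whose rows is computably random.
\end{pro}

\begin{proof}
If $\varphi_e(k)$ halts, let $T(e,k)$ be the larger of its running time and its output. Otherwise let $T(e,k)=\infty$. The relation $T(e,k)=s$ is decidable for $s\in\N$.

Let $X$ be high, and let $D\le_TX$ be dominant, with $D(k)\ge T(0,k)$ for all $k$. Among the $e\le k$ with $T(e,k)\le D(k)$, let $e_k$ be the least one that maximizes $T(e,k)$. If $\varphi_e$ is total, then $T(e,\cdot)$ is computable, so $T(e_k,k)\ge T(e,k)\ge\varphi_e(k)$ for large $k$. Therefore the sequence
\[
p_0=T(e_0,0),\qquad p_{k+1}=p_k+(k+3)+T(e_{k+1},k+1)
\]
is dominant. The $k$th \emph{message} is the following word of length $k+3$:
\[
w_k=0\;X(k)\;1^{e_{k+1}}\,0^{k+1-e_{k+1}}.
\]
For all $n\le k$, we shall write $w_k$ in row $n$, in the columns $[p_k,p_k+k+3)$. Let $S$ be the set of positions involved. Let $\gamma\le_TX$ code both $S$ and the bits to be written there. By Lemma~\ref{lem:high}, take an array $\zeta\le_TX$ that is computably random uniformly relative to $\gamma$. Let $\omega$ carry the messages on $S$ and agree with $\zeta$ elsewhere.

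\medskip\noindent\emph{The degree of $\omega$.} Clearly $\omega\le_TX$. Conversely, given $p_k$, we read $X(k)$ and $e_{k+1}$ from row $0$ and then compute $p_{k+1}$. So $X\le_T\omega$.

\medskip\noindent\emph{No row is computably random.} Fix $n$. The following gambler starts with $k=n$ and is given $p_n$. At column $p_k$ she stakes everything on $0$. She reads the rest of the message, and lets $e$ be the number of ones among its last $k+1$ bits. At each later column $j$ she tests whether $T(e,k+1)=j-p_k-(k+3)$. If so, she takes $j$ to be $p_{k+1}$ and repeats. She makes no other bets. This defines a total computable string martingale. On $\omega_n$ it doubles its capital at every $p_k$ with $k\ge n$.

\medskip\noindent\emph{The array is Doob random.} Let $f\in\Gc$ be computable. In row $n$, the set $S$ occupies only columns $\ge p_n$, so $S\cap B_f$ is finite. Thus $\omega_{B_f}$ is a finite variant of $\zeta_{B_f}$. By Proposition~\ref{pro:KNR}(3), it is computably random uniformly relative to $\zeta_{A_f}\oplus\gamma$. Overwriting is a total computable map that sends $\zeta_{A_f}\oplus\gamma$ to $\omega_{A_f}$. Hence $\omega_{B_f}$ is computably random uniformly relative to $\omega_{A_f}$, and Proposition~\ref{pro:KNR}(2) applies.

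\medskip\noindent\emph{The array is Schnorr random.} Regard arrays as sequences, and suppose $d(\omega\res m)\ge h(m)$ infinitely often, with $d$ and $h$ as in Proposition~\ref{pro:schnorr}. We may assume $d>0$. Let $s(m)$ count the elements of $S$ among the first $m$ positions. These positions lie in columns below $m$, so
\[
s(m)\le c(k):=\sum_{i\le k}(i+1)(i+3)\qquad\text{if }p_k\le m<p_{k+1}.
\]
The least $m$ with $h(m)\ge k2^{c(k)}$ is computable from $k$, so it is at most $p_k$ for large $k$. It follows that $h(m)2^{-s(m)}\to\infty$.

Define a uniform martingale $\hat d^\gamma$ with the same initial capital as $d$. It does not bet at positions in $S$. Elsewhere it bets the same proportion of its capital as $d$ does on the overwritten input. Each omitted bet multiplies $d$ by at most $2$, so
\[
\hat d^\gamma(\zeta\res m)\ge2^{-s(m)}d(\omega\res m).
\]
Thus $\hat d^\gamma$ succeeds on $\zeta$, a contradiction.
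\end{proof}

For the converse we adapt the proof in \cite{NST} that a Schnorr random sequence which is not high is Martin-L\"of random. Schnorr randomness is not assumed here.

\begin{pro}\label{pro:nonhigh}
For an array $\omega$ that is not high, the following are equivalent:
\begin{enumerate}
\item For some $n$, $\omega_{\ge n}$ is Martin-L\"of random relative to $\omega_{<n}$.
\item $\omega$ is e.c.u.\ random.
\item $\omega$ is Doob random.
\end{enumerate}
\end{pro}

\begin{proof}
(1) $\Rightarrow$ (2) $\Rightarrow$ (3): The first implication is immediate, and the second is Proposition~\ref{pro:KNR}(4).

(3) $\Rightarrow$ (1): Let $(U^\gamma_n)$ be a universal oracle Martin-L\"of test, so that $\P(U_n^\gamma)\le2^{-n}$ for every $\gamma$. Let $U^\gamma_{n,s}$ be the part enumerated in $s$ steps. The sets
\[
V_{n,s}=\{\xi:\xi_{\ge n}\in U^{\xi_{<n}}_{n,s}\}
\]
are uniformly clopen, increase with $s$, and satisfy $\E_n\one_{V_{n,s}}\le2^{-n}$.

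If (1) fails, then $h(n)=\min\{s:\omega\in V_{n,s}\}$ is total and $\omega$-computable. It is not dominant, so some computable $f$ exceeds it infinitely often. Put
\[
M_m=\sum_n\E_m\one_{V_{n,f(n)}}.
\]
For $n\ge m$ the $n$th term is at most $2^{-n}$, so $M$ is a nonnegative computable martingale. Each of the infinitely many $n$ with $\omega\in V_{n,f(n)}$ contributes $1$ to $M_m(\omega)$ for all large $m$. Hence $M_m(\omega)\to\infty$.
\end{proof}

\begin{thm}\label{thm:main}
For a Turing degree $\mathbf a$, the following are equivalent:
\begin{enumerate}
\item $\mathbf a$ is high.
\item $\mathbf a$ contains a Doob random, Schnorr random array with no computably random row.
\item $\mathbf a$ contains a Doob random, Schnorr random array that is not e.c.u.\ random.
\item $\mathbf a$ contains a Doob random array that is not e.c.u.\ random.
\end{enumerate}
In particular, \cite[Conjecture~5.16]{KNR} is true.
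\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is Proposition~\ref{pro:high}. For (2) $\Rightarrow$ (3), note that if $\omega_{\ge n}$ is computably random, then so is $\omega_n$. The implication (3) $\Rightarrow$ (4) is trivial, and (4) $\Rightarrow$ (1) follows from Proposition~\ref{pro:nonhigh}.
\end{proof}

\subsection{Prescribing the rows}

Miyabe \cite{Miy10} showed that if each $\xi_{<n}$ is Martin-L\"of random, then finitely many changes in each row make $\xi$ Martin-L\"of random. A version for Schnorr randomness, in which the rows are shifted, is \cite[Proposition~5.19]{KNR}. The next theorem obtains Doob randomness as well. It shows that, for Schnorr random arrays, Doob randomness places no further restriction on the tails of the rows.

\begin{thm}\label{thm:rows}
For an array $\xi$, the following are equivalent:
\begin{enumerate}
\item $\xi_{<n}$ is Schnorr random for every $n\ge1$.
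\item There is a Doob random, Schnorr random array $\omega$ such that each $\omega_n$ differs from $\xi_n$ in finitely many places.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1): Schnorr randomness passes from $\omega$ to $\omega_{<n}$ and is unaffected by finite changes.

(1) $\Rightarrow$ (2): Let $\lambda$ be a string of $n$ positive integers. For a Borel function $t\ge0$, let $I_\lambda t(\xi)$ be the expectation of $t$ when the positions $(i,j)$ with $i<n$ and $j\ge\lambda(i)$ are copied from $\xi$, and all others are filled by coin tosses. If $t$ is a Schnorr integral test, then so is $I_\lambda t$, uniformly and with the same integral. Since $I_\lambda t$ depends only on the first $n$ rows, (1) gives $I_\lambda t(\xi)<\infty$.

We claim that
\begin{equation}\label{eq:rows}
\liminf_k I_{\lambda\cat k}\,t(\xi)\le I_\lambda t(\xi).
\end{equation}
Write $t$ as the limit of a computable nondecreasing sequence of nonnegative truth tables $t_s$ with $\int(t-t_s)\,d\P\le2^{-s}$. Compute $k(s)>s$ such that $t_s$ reads only columns below $k(s)$. Then $I_{\lambda\cat k(s)}t_s=I_\lambda t_s\le I_\lambda t$. Also, $\sum_sI_{\lambda\cat k(s)}(t-t_s)$ is a Schnorr integral test on the first $n+1$ rows. It is finite at $\xi$, so its terms tend to $0$ there. This proves \eqref{eq:rows}.

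List the Schnorr integral tests as $t^0,t^1,\dots$ and the computable functions as $f_0,f_1,\dots$. We choose positive rationals $\varepsilon_n$ and numbers $g(n)$ so that
\[
I_{g\res n}\Big(\sum_{i<n}\varepsilon_it^i\Big)(\xi)<1\qquad\text{for all }n.
\]
At step $n$, first take $\varepsilon_n$ so small that adding $\varepsilon_nt^n$ preserves the inequality. Then use \eqref{eq:rows} to choose $g(n)>\max_{i\le n}f_i(n)$. The resulting $g$ is dominant.

Let $\omega$ agree with $\xi$ on $A_g$, and fill $B_g$ by coin tosses. If $t'\le t^i$ is a nonnegative truth table, then the expectation of $t'(\omega)$ equals $I_{g\res n}t'(\xi)$ for large $n$, and so it is below $1/\varepsilon_i$. By monotone convergence, $t^i(\omega)$ has finite expectation. Thus $\omega$ is almost surely Schnorr random. Almost surely $\omega_{B_g}$ is also computably random uniformly relative to the fixed oracle $(g,\xi_{A_g})$, and then $\omega$ is Doob random by Theorem~\ref{thm:boundary}.
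\end{proof}

\section{Doob random paths of Brownian motion}\label{sec:paths}

Let $\Omega$ be the space of continuous paths $W:[0,\infty)\to\mathbb R$ with $W_0=0$, and let $\P$ now be Wiener measure. Write $W_{\le t}\cat Z$ for the path that follows $W$ until time $t$ and then continues with the increments of $Z$. The formula
\[
\E_t\varphi(W)=\int\varphi(W_{\le t}\cat Z)\,d\P(Z)
\]
gives a version of conditional expectation in the Brownian filtration.

We recall the definitions of \cite[Section~6]{KNR}. A \emph{martingale} is a family $(M_t)_{t\ge0}$ of integrable functions such that $M_t(W)$ depends only on $W_{\le t}$, and $\E_sM_t=M_s$ almost surely for $s\le t$. It is \emph{computable} if $(t,W)\mapsto M_t(W)$ is computable. A path $W$ is \emph{Doob random} if $M_t(W)$ converges as $t\to\infty$ for every nonnegative computable martingale. If $\Sb$ is the range of an unbounded computable sequence of nonnegative reals, then $\Sb$-indexed computable martingales and \emph{$\Sb$-Doob randomness} are defined in the same way, with times restricted to $\Sb$. We call a martingale \emph{computably bounded} if from $n$ we can compute a bound for $|M_t|$ that holds for all paths and all $t\le n$.

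\begin{rem}\label{rem:everywhere}
If $\varphi$ is computable with a given bound, then $(t,W)\mapsto\E_t\varphi(W)$ is computable, uniformly in these data \cite{HR,KNR}. Since $\P$ has full support, a non-strict inequality between continuous functions that holds almost surely holds everywhere. In particular, a computably bounded computable martingale satisfies the martingale identity at every path. This is what allows us to reason about paths that are not random.
\end{rem}

\subsection{Doob randomness via martingales}

For Schnorr random paths, equivalences of the following kind are proved in \cite[Theorems~6.7 and~6.9]{KNR}. Those proofs use hitting times, which are only almost everywhere computable. We use strategies that depend continuously on the path.

\begin{thm}\label{thm:martingales}
Let $\Sb=\{s_0<s_1<\cdots\}$ be given by an unbounded computable sequence of nonnegative reals. For every $W\in\Omega$, the following are equivalent:
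\begin{enumerate}
\item $W$ is not Doob random.
\item $W$ is not $\Sb$-Doob random.
\item $\sup_nM_{s_n}(W)=\infty$ for some nonnegative, computably bounded, computable $\Sb$-indexed martingale.
\item $\lim_{t\to\infty}M_t(W)=\infty$ for some nonnegative, computably bounded, computable martingale $(M_t)_{t\ge0}$.
\end{enumerate}
\end{thm}

Call $W$ \emph{safe} if (3) fails.

\begin{lem}\label{lem:factors}
Let $W$ be safe. Let $(r_n)$ be uniformly computable nonnegative functions on $\Omega$ such that $r_n$ depends only on the path up to time $s_{n+1}$.
\begin{enumerate}
\item If $r_n\le1$ for all $n$ and $\sum_n\E_{s_n}r_n(W)<\infty$, then $\sum_nr_n(W)<\infty$.
\item If $\E_{s_n}r_n\le1$ almost surely for all $n$, then $\sup_m\prod_{n<m}r_n(W)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The martingale $N_{s_m}=\prod_{n<m}(1+r_n)/(1+\E_{s_n}r_n)$ is computable and at most $2^m$, so it is bounded on $W$. The product of the denominators converges at $W$. Hence so does $\prod_n(1+r_n(W))$.

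(2): Put $r_n'=\min(r_n,2^n)$. By Remark~\ref{rem:everywhere}, $\E_{s_n}r'_n\le1$ everywhere. Applying (1) to $2^{-n}r'_n$, we find $n_0$ such that $r'_n(W)=r_n(W)$ for $n\ge n_0$. Now
\[
N_{s_m}=\prod_{n_0\le n<m}(r'_n+1-\E_{s_n}r'_n)
\]
is a nonnegative, computably bounded, computable martingale. It is bounded on $W$, and its value there is at least $\prod_{n_0\le n<m}r_n(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martingales}]
Clearly (4) implies both (1) and (2).

(2) $\Rightarrow$ (3): Let $W$ be safe, and let $M$ be a nonnegative computable $\Sb$-indexed martingale. We show that $M_{s_n}(W)$ converges. It is bounded, by Lemma~\ref{lem:factors}(2) with $r_n=(1+M_{s_{n+1}})/(1+M_{s_n})$. So it suffices to show that $Y_n=M_{s_n}/(1+M_{s_n})$ converges at $W$. By Jensen's inequality and Remark~\ref{rem:everywhere}, $\E_{s_n}Y_{n+1}\le Y_n$ everywhere.

Suppose that there are rationals with
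\[
\liminf_nY_n(W)<a<a'<b'<b<\limsup_nY_n(W).
\]
We use Doob's upcrossing strategy, but buy and sell gradually. Let $\varphi,\psi:[0,1]\to[0,1]$ be continuous. Let $\varphi$ equal $1$ on $[0,a]$ and $0$ on $[a',1]$, let $\psi$ equal $1$ on $[0,b']$ and $0$ on $[b,1]$, and let both be linear in between. Define holdings by $H_{-1}=0$ and
\[
H_n=\max\{\varphi(Y_n),\,\min\{H_{n-1},\psi(Y_n)\}\}.
\]
These are computable functions with values in $[0,1]$. The holding increases only when $Y_n<a'$, and it decreases only when $Y_n>b'$. Let $Q_n=\sum_{i<n}(H_{i-1}-H_i)^+$ be the total amount sold. The total amount bought is at most $Q_n+1$, so summation by parts gives
\begin{align*}
\sum_{i<n}H_i(Y_{i+1}-Y_i)&=H_{n-1}Y_n-\sum_{i<n}(H_i-H_{i-1})Y_i\\
&\ge b'Q_n-a'(Q_n+1).
\end{align*}
Therefore the computable martingale
\[
N_{s_n}=1+\sum_{i<n}H_i(Y_{i+1}-\E_{s_i}Y_{i+1})
\]
satisfies $0\le(b'-a')Q_n\le N_{s_n}\le n+1$. But $H_n=1$ when $Y_n\le a$, and $H_n=0$ when $Y_n\ge b$. So $Q_n(W)\to\infty$, contradicting that $W$ is safe.

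(1) $\Rightarrow$ (3): Let $W$ be safe, and let $(M_t)_{t\ge0}$ be a nonnegative computable martingale. Put $X_t=1/(1+M_t)$. By the previous part, $X_{s_n}(W)$ has a positive limit. It remains to show that the computable functions
\[
O_n=\max_{s_n\le t\le s_{n+1}}|X_t-X_{s_n}|
\]
tend to $0$ at $W$.

Both $X$ and $X^2$ are submartingales with continuous paths and values in $[0,1]$. Put $\Delta_n=\E_{s_n}X^2_{s_{n+1}}-X^2_{s_n}$, which lies in $[0,1]$ everywhere. Then $1-X_{s_n}^2+\sum_{i<n}\Delta_i$ is a computable martingale with values in $[0,n+1]$. Hence $\sum_n\Delta_n(W)<\infty$.

Fix a rational $\eta>0$. Let $\tau$ be the first $t\in[s_n,s_{n+1}]$ with $|X_t-X_{s_n}|\ge\eta$, or $s_{n+1}$ if there is none. Optional stopping gives, almost surely,
\begin{align*}
\eta^2\,\E_{s_n}\one_{\{O_n\ge\eta\}}&\le\E_{s_n}(X_\tau-X_{s_n})^2\\
&=\E_{s_n}X_\tau^2-X_{s_n}^2-2X_{s_n}(\E_{s_n}X_\tau-X_{s_n})\le\Delta_n.
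\end{align*}
Put $r_n=\min\{1,(O_n/\eta-1)^+\}$. Then $\E_{s_n}r_n\le\Delta_n/\eta^2$ almost surely, and hence everywhere. By Lemma~\ref{lem:factors}(1), $r_n(W)\to0$. So $O_n(W)<2\eta$ for all large $n$.

(3) $\Rightarrow$ (4): Let $M$ be as in (3), with $M\ge1$, and put $M_n^*=\max_{i\le n}M_{s_i}$. We use a continuous savings strategy taken from \cite{Dawid}:
\[
N_{s_0}=1+\ln M_{s_0},\qquad N_{s_{n+1}}=N_{s_n}+\frac{M_{s_{n+1}}-M_{s_n}}{M_n^*}.
\]
This is a computably bounded computable martingale. By induction,
\[
N_{s_n}\ge M_{s_n}/M_n^*+\ln M_n^*.
\]
Indeed, the inequality for $n$ gives $N_{s_{n+1}}\ge M_{s_{n+1}}/M^*_n+\ln M^*_n$. This is what we need if $M^*_{n+1}=M^*_n$. Otherwise apply $y\ge1+\ln y$ to $y=M_{s_{n+1}}/M_n^*$.

Put $N_t=\E_tN_{s_m}$ for any $m$ with $s_m>t$. By Remark~\ref{rem:everywhere}, this is a well-defined, computably bounded, computable martingale. If $s_n\le t<s_m$, then $N_{s_m}\ge\ln M_n^*$ everywhere, and $M^*_n$ is determined by time $t$. Thus $N_t\ge\ln M_n^*$ for all $t\ge s_n$, and $N_t(W)\to\infty$.
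\end{proof}

\subsection{Doob randomness via bets on digits}

Let $\Cc=\{x\in C([0,1]):x(0)=0\}$, with Wiener measure $\mu$. We identify a path $W$ with the sequence of its \emph{pieces} $x_n\in\Cc$, where $x_n(t)=W_{n+t}-W_n$. As in \cite{KNR}, fix an a.e.\ computable isomorphism $\widetilde B:2^\N\to\Cc$. Thus $\widetilde B$ and $\widetilde B^{-1}$ are measure preserving, computable on $\Pi^0_2$ sets of measure one, and inverse to each other almost everywhere.

We extend the notion of digits to all of $\Cc$. There are uniformly effectively open sets $U_\sigma$, with $U_\varnothing=\Cc$, that meet the domain of $\widetilde B^{-1}$ in exactly the points sent into the cylinder $[\sigma]$. This domain is dense, so $U_{\sigma0}\cap U_{\sigma1}=\varnothing$. The \emph{cells} $C_\sigma=\bigcap_{\tau\preceq\sigma}U_\tau$ are therefore disjoint on each level, and $\mu(C_\sigma)=2^{-|\sigma|}$. Let $\delta(x)$ be the longest binary sequence, finite or infinite, such that $x\in C_\sigma$ for all finite $\sigma\preceq\delta(x)$. It equals $\widetilde B^{-1}(x)$ whenever the latter is defined.

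\begin{df}
A \emph{digit strategy} consists of uniformly computable functions $F_n:\Cc^n\to[0,\infty)$ and $d_n:\Cc^n\times2^*\to[0,\infty)$ such that, for every $p\in\Cc^n$,
\begin{enumerate}
\item $d_n(p,\cdot)$ is a string martingale with initial value $1$, and
\item $d_n(p,\sigma0)=d_n(p,\sigma1)$ whenever $|\sigma|\ge F_n(p)$.
\end{enumerate}
For infinite $\alpha$, let $d_n(p,\alpha)$ be the eventual value along $\alpha$. The strategy \emph{wins} on $W=(x_n)$ if $|\delta(x_n)|<F_n(x_{<n})$ for infinitely many $n$, or if
\[
\sup_m\prod_{n<m}d_n(x_{<n},\delta(x_n))=\infty.
\]
\end{df}

In round $n$ the gambler looks at the past, names a depth, and bets on the digits of the next piece down to that depth. She also wins if the path infinitely often fails to supply the digits that she asks for. This is a counterpart, for arbitrary paths, of the game on arrays in \cite[Theorem~5.4]{KNR}.

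\begin{thm}\label{thm:digits}
A path $W\in\Omega$ is Doob random if and only if no digit strategy wins on it.
\end{thm}

\begin{proof}
We use Theorem~\ref{thm:martingales} and Lemma~\ref{lem:factors} with $\Sb=\N$.

($\Rightarrow$): Let $W$ be Doob random, and fix a digit strategy. Given $n$ and $\sigma$ of length $k$, we can find a computable $u_{n,\sigma}:\Cc\to[0,1]$ that vanishes outside $C_\sigma$ and has integral at least $2^{-k}(1-2^{-n-k-1})$. Put
\[
R_{n,k}(p,x)=\sum_{|\sigma|=k}u_{n,\sigma}(x)\,d_n(p,\sigma)+2^{k+1}\Big(1-\sum_{|\sigma|=k}u_{n,\sigma}(x)\Big).
\]
Then $\int R_{n,k}(p,x)\,d\mu(x)\le1+2^{-n}$. Suppose $k\ge F_n(p)$. Since $d_n(p,\sigma)\le2^{|\sigma|}$, we have $R_{n,k}(p,x)\ge d_n(p,\delta(x))$ for all $x$. Moreover, $R_{n,k}(p,x)=2^{k+1}\ge2$ if $|\delta(x)|<F_n(p)$.

The weights $\theta_{n,k}(p)=(1-|k-F_n(p)-1|)^+$ sum to $1$ over $k\in\N$, and they vanish unless $F_n(p)<k<F_n(p)+2$. So the functions $R_n=\sum_k\theta_{n,k}R_{n,k}$ are uniformly computable and satisfy the same three inequalities. By Lemma~\ref{lem:factors}(2), applied to $R_n/(1+2^{-n})$, the products $\prod_{n<m}R_n(x_{<n},x_n)$ are bounded. Hence the capital of the strategy is bounded.

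Now repeat the argument with the same $F_n$ and with $d_n=1$. Then $R_n\ge1$ always, and $R_n(x_{<n},x_n)\ge2$ whenever $|\delta(x_n)|<F_n(x_{<n})$. So this happens only finitely often.

($\Leftarrow$): We first record that cells shrink effectively. For each basic open ball $V\subseteq\Cc$ there is, uniformly, an effectively open set $O_V\subseteq2^\N$ that meets the domain of $\widetilde B$ in the preimage of $V$. Let $\Gamma$ be the c.e.\ set of pairs $(\sigma,V)$ with $[\sigma]\subseteq O_V$. If $(\sigma,V)\in\Gamma$, then the open set $C_\sigma\setminus\overline V$ is null, and so $C_\sigma\subseteq\overline V$. Also, for almost every $x\in V$, we have $(\delta(x)\res k,V)\in\Gamma$ for all large $k$.

Suppose $W$ is not Doob random, and take $M\ge1$ as in Theorem~\ref{thm:martingales}(4). Fix $n$; everything below is uniform in $n$. Regard $r=M_{n+1}/M_n$ as a function of $(p,x)\in\Cc^n\times\Cc$. It has a rational bound $c$, and $\int r(p,x)\,d\mu(x)=1$ for every $p$. For each rational $q$, enumerate products $U\times V$ of basic balls whose union is $\{r<q\}$. Let $\rho(p,\sigma)$ be the infimum of $c$ and of all $q$ whose list contains some $U\times V$ with $p\in U$ and $(\sigma,V)\in\Gamma$. Then:
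\begin{itemize}
\item $\rho(p,\sigma)$ is upper semicomputable;
\item $\rho(p,\sigma)\ge r(p,x)$ for all $x\in C_\sigma$;
\item for each $p$, we have $\rho(p,\delta(x)\res k)\to r(p,x)$ for almost every $x$.
\end{itemize}
By bounded convergence, the mean of $\rho(p,\cdot)$ on level $k$ tends to $1$.

Enumerate all functions $a_i:2^{k_i}\to\mathbb Q_{>0}$ whose mean $\bar a_i$ is less than $1+2^{-n}$. By the above, the effectively open sets
\[
G_i=\{p:\rho(p,\sigma)<a_i(\sigma)\text{ for all }\sigma\in2^{k_i}\}
\]
cover $\Cc^n$. Choose uniformly computable $h_i:\Cc^n\to[0,2^{-i}]$ that are positive exactly on $G_i$. Then $h=\max_ih_i$ is positive and computable. Let
\[
\psi_i=\frac{(h_i-h/2)^+}{\sum_j(h_j-h/2)^+}.
\]
If $h_i(p)>h(p)/2$, then $p\in G_i$ and $i<\log_2(2/h(p))$. So $(\psi_i)$ is a computable partition of unity. Take a computable nondecreasing $\kappa:[0,\infty)\to[0,\infty)$ with $\kappa(i)\ge k_i$ for all $i$. Let $\hat a_i$ be the string martingale that equals $a_i/\bar a_i$ on level $k_i$ and makes no later bets. Define
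\[
F_n(p)=\kappa\big(\log_2(2/h(p))\big),\qquad d_n(p,\sigma)=\sum_i\psi_i(p)\,\hat a_i(\sigma).
\]
Since $\psi_i(p)>0$ implies $k_i\le F_n(p)$, this is a digit strategy. It satisfies $d_n>0$ and
\[
d_n(p,\delta(x))\ge\frac{r(p,x)}{1+2^{-n}}\qquad\text{whenever }|\delta(x)|\ge F_n(p).
\]
If $|\delta(x_n)|<F_n(x_{<n})$ infinitely often, the strategy wins by definition. Otherwise its capital after $m$ rounds is at least a fixed positive multiple of $M_m(W)$, and again it wins.
\end{proof}

It is shown in \cite{KNR} that a Doob random path can be constant on $[0,1]$. In fact no part of the path needs to look Brownian at small scales.

\begin{cor}\label{cor:dense}
For any dense sets $D_n\subseteq\Cc$, there is a Doob random path with $x_n\in D_n$ for all $n$. In particular, some Doob random path is polygonal with rational vertices.
\end{cor}

\begin{proof}
List the digit strategies as $(F^e,d^e)$. Having chosen $x_{<n}$, let $k$ be the least integer with $k\ge F_n^e(x_{<n})$ for all $e\le n$. Draw $\sigma\in2^k$ uniformly at random, and let $x_n$ be a preassigned point of $D_n\cap C_\sigma$. From round $e$ on, the $e$th strategy never lacks digits, and each of its factors has conditional mean $1$. By the martingale convergence theorem, almost surely no strategy wins.
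\end{proof}

For Schnorr random paths, \cite[Theorem~6.9]{KNR} also allows dense sets of times. The next result shows that Theorem~\ref{thm:martingales} cannot be extended in this way.

\begin{pro}
$\mathbb Q_{\ge0}$-Doob randomness is strictly stronger than Doob randomness.
\end{pro}

\begin{proof}
It implies Doob randomness by Theorem~\ref{thm:martingales}(4). For strictness, put $t_k=1-2^{-k}$. For $k\ge1$ and $x\in\Cc$, let
\[
u_{n,k}(x)=\big(1-|x(t_k)-x(t_{k-1})|/\varepsilon_{n,k}\big)^+,\qquad v_k(x)=c_k\big(|x(1)-x(t_k)|-1\big)^+.
\]
Here the computable positive constants are chosen so that $\int u_{n,k}\,d\mu\le2^{-n-k}$ and $\int v_k\,d\mu=1$. From a name of $x$ we can find an index beyond which all $v_k(x)$ vanish. So $f_n(W)=\sum_{k\ge1}u_{n,k}(x_n)v_k(x_n)$ is computable. By independence, its mean is computable and at most $2^{-n}$.

Put $M_q=\sum_n\E_qf_n$ for rational $q\ge0$. This is a nonnegative martingale. To see that it is computable, it remains to consider $\E_qf_n$ for $q=n+t$ with $0<t<1$. The terms with $t_{k-1}\ge t$ contribute the constants $\int u_{n,k}\,d\mu$, whose sum is computable. Each of the finitely many other terms is an explicit Gaussian integral.

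By Corollary~\ref{cor:dense}, there is a Doob random $W$ each of whose pieces is constant near $1$. For each $n$ and all large $k$, we have $u_{n,k}(x_n)=1$, and so $M_{n+t_k}(W)-M_n(W)\ge1-2^{-n}$. Thus $M_q(W)$ does not converge.
\end{proof}

\subsection{From arrays to paths}

When all pieces of $W$ lie in the domain of $\widetilde B^{-1}$, write $\delta(W)$ for the array with rows $\delta(x_n)$. Following \cite{KNR}, $W$ is \emph{e.c.u.\ random} if $\delta(W)$ is. Schnorr randomness and computable randomness are preserved by a.e.\ computable isomorphisms \cite{Rute}, and $\delta$ is a bijection from the Schnorr random paths to the Schnorr random arrays. By \cite[Lemma~6.11]{KNR}, a Schnorr random path $W$ is Doob random if and only if $\delta(W)$ is.

Such a path has a Turing degree, meaning a least degree of a Cauchy name. It is the degree of $\delta(W)$, because $\delta(W)$ computes a name of $W$ and every name computes $\delta(W)$. We can now settle the implication left open in \cite[Theorem~6.12]{KNR}.

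\begin{thm}\label{thm:mainpaths}
For a Turing degree $\mathbf a$, the following are equivalent:
\begin{enumerate}
\item $\mathbf a$ is high.
\item $\mathbf a$ is the degree of a Doob random, Schnorr random path with no computably random piece.
\item $\mathbf a$ is the degree of a Doob random, Schnorr random path that is not e.c.u.\ random.
\end{enumerate}
\end{thm}

\begin{proof}
By the facts just stated, (2) and (3) are equivalent to the corresponding items of Theorem~\ref{thm:main}.
\end{proof}

In the same way, Theorem~\ref{thm:boundary} applies to the digits of any Schnorr random path. It does not apply to the digits of an arbitrary path. The reason is that $\Cc$ is not compact, so the roughness of an early piece can tell the gambler to look noncomputably deep into later ones. For the same reason, the depth in Theorem~\ref{thm:digits} must be allowed to depend on the past.

\begin{pro}
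There is a path $W$ such that:
\begin{enumerate}
\item $\delta(W)$ is defined and Doob random.
\item No digit strategy whose depths $F_n$ are bounded by a computable function of $n$ wins on $W$.
\item $W$ is not Doob random.
\end{enumerate}
\end{pro}

\begin{proof}
For $x\in\Cc$, let $o_k(x)=\max\{|x(s)-x(t)|:|s-t|\le2^{-k}\}$ and
\[
\Phi_n(x)=\sum_k\min\{1,(2^no_k(x)-1)^+\}.
\]
These functions are uniformly computable, since $o_k(x)$ decreases to $0$. Fix a dominant $g\in\Gc$. For each $m$, the set of $x$ with $\Phi_n(x)>g(n)+1$ for some $n\ge m$ is open. It is also dense, since adding a sufficiently narrow spike of height $3\cdot2^{-n}$ makes $\Phi_n$ as large as we wish. By Baire's theorem, there is an $x_0$ in the domain of $\widetilde B^{-1}$ with $\Phi_n(x_0)>g(n)+1$ for infinitely many $n$.

Let $\omega_0=\delta(x_0)$. For $n\ge1$, put $\omega_{n,j}=0$ when $g(n)\le j<2g(n)+n$, and choose all other bits by coin tosses. Each of these rows has an absolutely continuous law. So almost surely $x_n=\widetilde B(\omega_n)$ is defined and $\widetilde B^{-1}(x_n)=\omega_n$. Let $W=(x_n)$.

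All but finitely many bits of $\omega_{B_g}$ are coin tosses independent of $\omega_{A_g}$. Hence (1) holds almost surely, by Theorem~\ref{thm:boundary}. A strategy as in (2) eventually bets only on bits in $B_g$, and from then on its factors have conditional mean $1$. So (2) also holds almost surely. Fix an outcome satisfying both.

For (3), we describe a winning strategy. It makes no bets in rounds $0$ and $1$. In round $n\ge2$, put $w_k=\min\{1,(\Phi_n(x_0)-k)^+\}$, and let $Z_k$ be the set of sequences that vanish on $[k,2k+n)$. Let $F_n=2\Phi_n(x_0)+n$, and let $d_n(x_{<n},\sigma)$ be the mean over $[\sigma]$ of
\[
1+\sum_kw_k\,(\one_{Z_k}-2^{-k-n}).
\]
These formulas are computable in the first piece, and they define a digit strategy. On $W$, its factor in round $n$ is at least $1-2^{1-n}$. When $\Phi_n(x_0)>g(n)+1$, the term $k=g(n)$ makes the factor at least $2-2^{1-n}$. So the capital tends to infinity, and Theorem~\ref{thm:digits} gives (3).
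\end{proof}

\end{document}
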